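\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\hat h}
\begin{document}

\title{On the elliptic analogue of Ruzsa's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_1,D_2,\dots$ be the elliptic divisibility sequence of a rational point of infinite order.
We prove that an integer sequence satisfying
$$
u_{n+d}\equiv u_n\pmod{D_d}
\quad\text{and}\quad
u_n=O\bigl(\lcm(D_1,\dots,D_n)^{\theta}\bigr)
$$
with $\theta<1$ is constant. This is the elliptic counterpart of Ruzsa's conjecture, and it fails for $\theta=1$.
We also show, over any number field, that a congruence-preserving map from the points of an elliptic curve
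to a projective space is a morphism as soon as its height stays below an explicit cubic bound.
The proofs combine interpolation determinants with linear recurrences whose coefficients are elliptic functions.
\end{abstract}

\maketitle

\section{Historical notes}
\label{s1}

In 1971, R.\,R.~Hall \cite{Ha71} and I.~Ruzsa \cite{Ru71} independently examined how far the congruences
\begin{equation}
u_{n+d}\equiv u_n\pmod d, \qquad n,d=1,2,\dots,
\label{pseudo}
\end{equation}
characterize polynomials among integer sequences. Once the earlier terms are known, \eqref{pseudo} prescribes $u_n$
modulo $\lcm(1,\dots,n-1)=e^{n+o(n)}$ and imposes nothing else. There is therefore a continuum of solutions
with $|u_n|\le e^{n+o(n)}$. Ruzsa conjectured that this is the exact boundary: every solution with $\limsup|u_n|^{1/n}<e$
should be a polynomial. Hall and Ruzsa proved this with $e-1$ in place of~$e$.
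A.~Perelli and U.~Zannier \cite{PZ84} reached $e^{0.66}$, and showed that in the whole conjectured range the sequence satisfies a linear recurrence
with polynomial coefficients. The best published constant known to us is Zannier's $e^{0.75}$ \cite{Za96}.
More recent work includes \cite{DR22}, the approach of \'E.~Delaygue \cite{De25} through Hankel determinants,
and an analogue over $\mathbb F_q[t]$ due to J.~Bell and K.~Nguyen \cite{BN21}, whose growth condition is not the optimal one.

The same issue has a geometric side. A morphism of varieties over a number field commutes with reduction at almost all primes,
and one would like to know when the converse holds. For homomorphisms of Mordell--Weil groups this is the support problem,
treated by C.~Corrales-Rodrig\'a\~nez and R.~Schoof \cite{CS97}, M.~Larsen \cite{La03}, and C.~Khare and D.~Prasad \cite{KP04}.
In \cite[Section~7]{KP04}, with rational varieties mainly in mind, Khare and Prasad raise the question for arbitrary maps of rational points.
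They note that the answer for maps $\bZ\to\bZ$ is negative. A growth condition is thus needed, and Ruzsa's conjecture predicts the right one for the additive group.

Here we determine the right condition for elliptic curves. Let $P$ be a rational point of infinite order on $y^2=x^3+Ax+B$, where $A,B\in\bZ$,
and let $D_n^2$, with $D_n>0$, be the denominator of $x(nP)$. For Bachet's point $(3,5)$ on $y^2=x^3-2$ one gets $D_n=1,10,171,7660,\dots$.
The points $(n+d)P$ and $nP$ differ by a point congruent to the origin modulo $D_d$, so the counterpart of \eqref{pseudo} is
\begin{equation}
u_{n+d}\equiv u_n\pmod{D_d}, \qquad n,d=1,2,\dotsc.
\label{ell}
\end{equation}
The role of $e^n$ passes to $\lcm(D_1,\dots,D_n)$, whose logarithm grows like a multiple of $n^3/\zeta(3)$;
asymptotics of this kind go back to S.~Akiyama \cite{Ak96}. We have not found a rigidity theorem for \eqref{ell} in the literature,
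even under a stronger growth condition.

\section{Principal results}
\label{s2}

Let $K$ be a number field. We normalize its absolute values so that the product formula holds and
$h(\xi)=\sum_v\log|\xi|_v$, where $|\xi|_v=\max_i|\xi_i|_v$, is the absolute logarithmic height on $\bP^r(K)$.
We identify $\bP^1(K)$ with $K\cup\{\infty\}$. For a finite place $v$ and $\xi,\eta\in\bP^r(K)$, put
$$
\delta_v(\xi,\eta)=-\log\frac{\max_{i,j}|\xi_i\eta_j-\xi_j\eta_i|_v}{|\xi|_v\,|\eta|_v}\in[0,\infty].
$$
For a nonzero $\varpi$ in the valuation ring $\cO_v\subset K_v$, the inequality $\delta_v(\xi,\eta)\ge-\log|\varpi|_v$
means that $\xi$ and $\eta$ have the same reduction modulo $\varpi$.

Throughout, $E\subset\bP^2$ is an elliptic curve $y^2=x^3+Ax+B$ with $A,B\in\cO_K$, the point $P\in E(K)$ has infinite order, and
$\Gamma$ is a subset of $E(K)$ containing $P,2P,3P,\dots$. The finite set of places $S$ contains the archimedean ones,
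those ramified over $\bQ$, and those dividing $2(4A^3+27B^2)$.
A map $\varphi\colon\Gamma\to\bP^r(K)$ \emph{preserves congruences outside $S$} if
$$
\delta_v\bigl(\varphi(Q),\varphi(R)\bigr)\ge\delta_v(Q,R)
\qquad\text{for all $Q,R\in\Gamma$ and $v\notin S$}.
$$
A morphism $E\to\bP^r$ defined over $K$ has this property when $S$ is large enough, because it extends to the models over the ring of $S$-integers.
Its values at $nP$ have height $O(n^2)$. We write
$$
\hh(Q)=\lim_{n\to\infty}\frac{h(x(nQ))}{2n^2},
\qquad
\lambda_v(Q)=\frac12\log^+|x(Q)|_v,
\qquad
\kappa=\frac{\hh(P)}{3\zeta(3)},
$$
with $\lambda_v=\infty$ at the origin.

\begin{theorem}
\label{th1}
Let $\varphi\colon\Gamma\to\bP^1(K)$ preserve congruences outside $S$. Suppose that $u_n=\varphi(nP)$ is finite for all large $n$ and that
\begin{equation}
\sum_{v\notin S}\log^+|u_n|_v=O(n^2),
\qquad
\sum_{v\in S}\limsup_{n\to\infty}\frac{\log^+|u_n|_v}{n^3}<\kappa.
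\label{growth}
\end{equation}
Then $\varphi$ is the restriction of a rational function in $K(E)$. If all $u_n$ are $S$-integers, then $\varphi$ is constant.
\end{theorem}

Take $K=\bQ$. The congruences \eqref{ell} imply that $nP\mapsto u_n$ preserves congruences, and
$\log\lcm(D_1,\dots,D_n)\sim\kappa n^3$ by Lemma~\ref{lem1} and \eqref{siegel} below.
Thus Theorem~\ref{th1} contains the elliptic analogue of Ruzsa's conjecture stated in the abstract.

With a smaller constant, we need no condition on denominators and can allow any projective target.

\begin{theorem}
\label{th2}
Let $\varphi\colon\Gamma\to\bP^r(K)$ preserve congruences outside $S$. If
$$
\limsup_{n\to\infty}\frac{h(\varphi(nP))}{n^3}<\frac{\hh(P)}8,
$$
then $\varphi$ is the restriction of a morphism $E\to\bP^r$ defined over $K$.
\end{theorem}

In both theorems $\Gamma$ may be the whole Mordell--Weil group, of any rank, while growth is restricted only along the multiples of one point.
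Our last result measures the quality of the two constants.

\begin{theorem}
\label{th3}
\textup{(a)} There are uncountably many maps $\varphi\colon E(K)\to\cO_K$ such that
$|\varphi(Q)-\varphi(R)|_v\le e^{-\lambda_v(Q-R)}$ for all $Q,R$ and all finite $v$, and
$$
\sum_{v\in S}\limsup_{n\to\infty}\frac{\log^+|\varphi(nP)|_v}{n^3}\le\kappa.
$$

\textup{(b)} Let $K=\bQ$, $\Gamma=\{P,2P,\dots\}$ and $c>\kappa/2$. There is a map $\varphi\colon\Gamma\to\bP^1(\bQ)$ which preserves congruences outside $S$,
satisfies $h(\varphi(nP))\le cn^3$ for all large $n$, and is not the restriction of a morphism.
\end{theorem}

By (a), the constant in Theorem~\ref{th1} is optimal for every $K$, $E$ and $P$, and the order of growth $n^3$ in Theorem~\ref{th2} is optimal as well.
We do not determine the best constant in Theorem~\ref{th2}. By (b), the factor $1/8=0.125$ cannot be raised beyond $1/(6\zeta(3))=0.1386\ldots$\,.

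We prove Theorem~\ref{th2} first. The congruences force certain determinants to vanish, and an argument modelled on Kronecker's
rationality criterion then produces the morphism. For Theorem~\ref{th1} we adapt the construction of a linear recurrence by Perelli and Zannier~\cite{PZ84}.
On an elliptic curve such a recurrence lowers the growth to $o(n^3)$, which brings the problem within the range of Theorem~\ref{th2}.

\section{Accumulated congruences}
\label{s3}

We use three standard facts from \cite{Si09}. First, $\lambda_v(Q\pm R)\ge\min\{\lambda_v(Q),\lambda_v(R)\}$ for every finite $v$, and for $v\notin S$
\begin{equation}
\delta_v(Q,R)=\lambda_v(Q-R),
\qquad
\lambda_v(kQ)=\lambda_v(Q)-\log|k|_v \quad\text{if } \lambda_v(Q)>0.
\label{formal}
\end{equation}
These identities hold because $E$ has good reduction at $v$ and, $v$ being unramified over an odd prime, the formal logarithm is an isometry
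on the kernel of reduction \cite[IV.6.4 and VII.2.2]{Si09}.
Second, $\hh$ is a quadratic form with $\hh(P)>0$, and
$$
h(x(Q))=2\hh(Q)+O(1), \qquad h(Q)=3\hh(Q)+O(1),
$$
where $h(Q)$ is the height in $\bP^2$ \cite[VIII.9]{Si09}.
Third, Siegel's theorem \cite[IX.3.1]{Si09} gives
\begin{equation}
\log^+|g(nP)|_v=o(n^2) \qquad\text{for every $g\in K(E)$ and every place $v$}.
\label{siegel}
\end{equation}
In particular, a nonconstant $g$ takes $S$-integral values at only finitely many points $nP$ \cite[IX.3.2.2]{Si09}.
Applying \eqref{siegel} to the function $T\mapsto x(T-Q)$ we obtain, for fixed $Q\in E(K)$,
\begin{equation}
\sum_{v\notin S}\delta_v(nP,Q)=\hh(P)n^2+o(n^2).
\label{prox}
\end{equation}

For $v\notin S$, let $d_v$ be the order of the reduction of $P$ at $v$, and let $e_v=\lambda_v(d_vP)>0$. By \eqref{formal},
\begin{equation}
\delta_v(nP,n'P)\ge e_v \qquad\text{whenever}\quad n\equiv n'\pmod{d_v}.
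\label{period}
\end{equation}
Define
$$
M(X)=\sum_{v\notin S,\ d_v\le X}e_v
\qquad\text{and}\qquad
\ell_n=\sum_{v\notin S}\,\max_{1\le d<n}\lambda_v(dP), \quad \ell_1=0.
$$
The next lemma is the form of the least common multiple asymptotics (compare \cite{Ak96}) that we need.

\begin{lemma}
\label{lem1}
We have $M(X)\sim\kappa X^3$ and $\ell_n\sim\kappa n^3$.
\end{lemma}

\begin{proof}
By \eqref{formal}, $\lambda_v(nP)$ equals $e_v-\log|n/d_v|_v$ if $d_v\mid n$, and it vanishes otherwise.
The terms $-\log|n/d_v|_v$ are nonnegative and add up to at most $\log n$. Hence \eqref{prox} gives
$$
G(n):=\sum_{v\notin S,\ d_v\mid n}e_v=\hh(P)n^2+o(n^2).
$$
By M\"obius inversion and dominated convergence,
$$
\frac{M(X)}{X^3}=\sum_{k\ge1}\frac{\mu(k)}{X^3}\sum_{n\le X/k}G(n)
\longrightarrow\frac{\hh(P)}3\sum_{k\ge1}\frac{\mu(k)}{k^3}=\kappa.
$$
The same formula for $\lambda_v(nP)$ shows that $M(n-1)\le\ell_n\le M(n-1)+\log n!$.
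\end{proof}

Congruence-preserving maps also obey an identity principle.

\begin{lemma}
\label{lem2}
Let $\varphi\colon\Gamma\to\bP^r(K)$ and $\psi\colon\Gamma\to\bP^s(K)$ preserve congruences outside some finite sets of places,
and let $F$ be a bihomogeneous polynomial over $K$. If $F(\varphi(nP),\psi(nP))=0$ for infinitely many $n$,
then $F(\varphi(Q),\psi(Q))=0$ for all $Q\in\Gamma$.
\end{lemma}

\begin{proof}
Enlarge $S$ so that both maps preserve congruences outside $S$ and $F$ has $S$-integral coefficients.
Let $(a,b)$ be the bidegree of $F$, and fix coordinate vectors $\xi,\eta$ of $\varphi(Q),\psi(Q)$.
For every $n$ as in the statement and every $v\notin S$,
$$
|F(\xi,\eta)|_v\le|\xi|_v^a\,|\eta|_v^b\,e^{-\delta_v(nP,Q)}.
$$
If $F(\xi,\eta)\ne0$, this bounds $\sum_{v\notin S}\delta_v(nP,Q)$ independently of $n$, contrary to \eqref{prox}.
\end{proof}

\section{Interpolation determinants}
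\label{s4}

Let $\varphi$ be as in Theorem~\ref{th2}, and choose coordinate vectors $\xi_n\in K^{r+1}$ for the points $\varphi(nP)$.
We may assume that the zeroth coordinate of $\xi_1$ is nonzero. By Lemma~\ref{lem2}, the zeroth coordinate $a_n$ of $\xi_n$
is then nonzero for all $n$ greater than some $n_0$. Fix $j\in\{1,\dots,r\}$ and let $b_n$ be the $j$-th coordinate of $\xi_n$.

For $m\ge2$, put $N=6m$. There are $3m$ monomials of degree $m$ in $X,Y,Z$ whose degree in $X$ is at most~$2$.
They are linearly independent on $E$, as its equation has degree $3$ in $X$.
Let $V(X,Y,Z)$ be the vector formed by these monomials, and let $T_n\in K^3$ be a coordinate vector of the point $(n-3m)P$.
The shift by $3m$ serves to minimize the heights. We consider the $N+4$ rows
\begin{equation}
\rho_n=\bigl(a_nV(T_n),\,b_nV(T_n)\bigr)\in K^N, \qquad n_0<n\le n_0+N+4.
\label{rows}
\end{equation}

\begin{lemma}
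\label{lem3}
Let $\Delta$ be the determinant of the rows \eqref{rows} indexed by a set $I$ with $N$ elements. For every $v\notin S$,
$$
\log|\Delta|_v\le\sum_{n\in I}\bigl(\log|\xi_n|_v+m\log|T_n|_v\bigr)
-e_v\sum_{n=0}^{N-1}\#\{l\ge1 \text{ odd}:ld_v\le n\}.
$$
\end{lemma}

\begin{proof}
The inequality is unaffected when $\xi_n$ and $T_n$ are multiplied by elements of $K_v^\times$.
Choose $\varpi\in\cO_v$ with $|\varpi|_v=e^{-e_v}$. Consider the indices $n\in I$ that lie in one residue class modulo $d_v$, and let $n_1$ be one of them.
By \eqref{period} we can scale the vectors of this class so that
$$
|\xi_n|_v=|T_n|_v=1, \qquad \xi_n\equiv\xi_{n_1}, \quad T_n\equiv T_{n_1}\pmod\varpi,
$$
and so that one fixed coordinate of all these $T_n$ equals $1$.

The reduction of $E$ is smooth. By the implicit function theorem over $\cO_v$, one of the two remaining coordinates, less its value at $T_{n_1}$,
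is a parameter $z$ on the residue disc, and the other is given by a series in $\cO_v[[z]]$. Therefore
$$
V(T_n)=\sum_{i\ge0}z_n^iV_i, \qquad z_n\in\varpi\cO_v,
$$
with vectors $V_i\in\cO_v^{3m}$ common to the class.
Next, choose a basis $\omega_0,\omega_1$ of $\cO_v^2$ such that $(a_{n_1},b_{n_1})\in\cO_v\omega_0$.
Then $(a_n,b_n)=s_n\omega_0+t_n\omega_1$ with $s_n\in\cO_v$ and $t_n\in\varpi\cO_v$, and
$$
\rho_n=\sum_{i\ge0}\bigl(s_nz_n^i\,\omega_0\otimes V_i+t_nz_n^i\,\omega_1\otimes V_i\bigr).
$$
Assign the weight $i+\nu$ to the integral vector $\omega_\nu\otimes V_i$. Its coefficient is divisible by $\varpi^{i+\nu}$,
and the weights in increasing order are $0,1,1,2,2,\dots$.

Do this for every residue class and expand $\Delta$ by multilinearity. A term vanishes unless rows from the same class use distinct vectors.
Hence $\Delta$ is divisible by $\varpi^W$, where $W$ is the sum of the $N$ smallest members of $d_v$ copies of the list $0,1,1,2,2,\dots$. Explicitly,
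\[
W=\sum_{n=0}^{N-1}\Bigl\lceil\tfrac12\lfloor n/d_v\rfloor\Bigr\rceil
=\sum_{n=0}^{N-1}\#\{l\ge1 \text{ odd}:ld_v\le n\}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Put $c=\limsup h(\xi_n)/n^3$, and suppose that one of the determinants $\Delta$ is nonzero.
For $v\in S$ we estimate it as a sum of $N!$ products, and for $v\notin S$ we use Lemma~\ref{lem3}. The product formula gives
\begin{equation}
\sum_{l\text{ odd}}\,\sum_{n=0}^{N-1}M(n/l)\le\log N!+\sum_{n\in I}h(\xi_n)+m\sum_{n\in I}h(T_n).
\label{pf}
\end{equation}
As $m\to\infty$, Lemma~\ref{lem1} shows that the left-hand side is at least
$$
\biggl(\frac\kappa4\sum_{l\text{ odd}}\frac1{l^3}+o(1)\biggr)N^4
=\biggl(\frac{7\hh(P)}{96}+o(1)\biggr)N^4.
$$
On the right, $\sum_{n\in I}h(\xi_n)\le(c/4+o(1))N^4$ and
$$
m\sum_{n\in I}h(T_n)=\frac N6\sum_{n\in I}\Bigl(3\hh(P)\bigl(n-\tfrac N2\bigr)^2+O(1)\Bigr)
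=\biggl(\frac{\hh(P)}{24}+o(1)\biggr)N^4.
$$
Since $\frac7{96}-\frac1{24}=\frac1{32}$ and $c<\hh(P)/8$, inequality \eqref{pf} fails for large $m$.
Thus the matrix \eqref{rows} has rank less than $N$ for all large $m$.

Let $\mathcal L_m$ be the pullback of $\cO_E(m)$ under translation by $-3mP$; it is a line bundle of degree $3m$.
A linear relation between the columns of the matrix provides sections $G_m,H_m$ of $\mathcal L_m$, defined over $K$ and not both zero, with
$$
a_nG_m(nP)+b_nH_m(nP)=0 \qquad\text{for}\quad n_0<n\le n_0+6m+4.
$$
Recall that $a_n\ne0$ in this range. It follows that $H_m\ne0$, for otherwise $G_m$ would have more than $3m$ zeros.
It also follows that $G_mH_{m+1}-G_{m+1}H_m$ vanishes at $6m+4$ distinct points.
This is a section of a line bundle of degree $6m+3$, so it is zero.
The function $f_j=-G_m/H_m\in K(E)$ is therefore the same for all large $m$.

The section $H_m$ has at most $3m$ zeros, so $b_n/a_n=f_j(nP)$ for at least $3m+4$ indices $n$.
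Letting $m$ grow, we get infinitely many such indices. By Lemma~\ref{lem2} with $\psi=f_j$, the equality holds for all $n>n_0$.
As $j$ was arbitrary, the morphism $\Phi=(1:f_1:\dots:f_r)$ agrees with $\varphi$ at $nP$ for all $n>n_0$.
Lemma~\ref{lem2}, applied with $\psi=\Phi$ to the polynomials $\xi_i\eta_j-\xi_j\eta_i$, shows that $\varphi=\Phi$ on~$\Gamma$.
\end{proof}

\section{Linear recurrences}
\label{s5}

We use Siegel's lemma in the following form \cite[Section~2.9]{BG06}.
If $N<L$, then $N$ linear forms in $L$ variables over $K$, whose coefficient vectors have height at most~$H$,
have a common zero $\gamma\in K^L\setminus\{0\}$ with
$$
h(\gamma)\le\frac{N(H+\log L)}{L-N}+O_K(1).
$$
Write $x_n=x(nP)$. The function $x$ extends to a morphism to $\bP^1$ over $\cO_v$ for every $v\notin S$, so it preserves congruences outside $S$.

\begin{lemma}
\label{lem4}
Let $u_1,u_2,\ldots\in K$ satisfy \eqref{growth}, and let $\delta_v(u_{n+d_v},u_n)\ge e_v$ for all $n\ge1$ and $v\notin S$.
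Then there are polynomials $C_0,\dots,C_s\in K[X]$, with $C_s\ne0$, such that
\begin{equation}
\sum_{j=0}^sC_j(x_n)u_{n+j}=0 \qquad\text{for all } n\ge1.
\label{rec}
\end{equation}
\end{lemma}

\begin{proof}
Take a large integer $N$, put $k=\lceil N^{2/3}\rceil$, and consider
$$
w_n=\sum_{0\le i,j<k}\gamma_{ij}\,x_n^i\,u_{n+j}, \qquad \gamma=(\gamma_{ij})\in K^{k^2}.
$$
Write $\alpha_v=\log^+|x_n|_v$ and $\beta_v=\max_{0\le j<k}\log^+|u_{n+j}|_v$.
By \eqref{growth}, there is $c\in(0,\kappa)$ such that
\begin{equation}
\sum_v\alpha_v=O(n^2), \quad
\sum_{v\notin S}\beta_v=O\bigl(k(n+k)^2\bigr), \quad
\sum_{v\in S}\beta_v\le c(n+k)^3+O(1).
\label{ab}
\end{equation}
Here $c$ and the implied constants are independent of $n$ and $N$.
The coefficient vectors of the forms $w_1,\dots,w_N$ thus have height $O(N^3)$.
Since $k^2\ge N^{4/3}$, Siegel's lemma provides $\gamma\ne0$ with
$$
w_1=\dots=w_N=0, \qquad h(\gamma)=O(N^{8/3}).
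$$
It remains to show that $w_n=0$ for all $n$. Suppose not, and let $n>N$ be the least index with $w_n\ne0$. At every place,
\begin{equation}
\log|w_n|_v\le\log|\gamma|_v+(k-1)\alpha_v+\beta_v+\log^+|k^2|_v.
\label{triv}
\end{equation}
We claim that for $v\notin S$ with $d_v<n$,
\begin{equation}
\log|w_n|_v\le\log|\gamma|_v+k\alpha_v+2\beta_v-e_v.
\label{gain}
\end{equation}

If $e_v\le\alpha_v+\beta_v$, this follows from \eqref{triv}. Assume that $e_v>\alpha_v+\beta_v$.
Note that $\delta_v(t,\infty)=\log^+|t|_v$ for $t\in K$. By the ultrametric inequality,
the conditions $\delta_v(t,t')\ge e_v>\log^+|t|_v$ therefore imply
$$
\log^+|t'|_v=\log^+|t|_v \qquad\text{and}\qquad \log|t-t'|_v\le2\log^+|t|_v-e_v.
$$
Put $n'=n-d_v\ge1$ and apply this to the pairs $(x_n,x_{n'})$ and $(u_{n+j},u_{n'+j})$. Both terms on the right of
$$
x_n^iu_{n+j}-x_{n'}^iu_{n'+j}=x_n^i(u_{n+j}-u_{n'+j})+(x_n^i-x_{n'}^i)u_{n'+j}
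$$
then have absolute value at most $\exp(k\alpha_v+2\beta_v-e_v)$. Since $w_{n'}=0$, this proves \eqref{gain}.

Now sum \eqref{gain} over the places where it applies and \eqref{triv} over the others.
Using the product formula, \eqref{ab} and $k=O(n^{2/3})$, we obtain
$$
M(n-1)\le cn^3+O(n^{8/3}),
$$
with an implied constant independent of $N$. As $n>N$ and $c<\kappa$, this contradicts Lemma~\ref{lem1} when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Shift the indices of the sequence $(u_n)$ so that all its terms are finite. This preserves \eqref{growth} and the congruences that come from \eqref{period}.
By Lemma~\ref{lem4}, the shifted sequence satisfies a recurrence \eqref{rec}.
The numbers $x_n$ are pairwise distinct, so $C_s(x_n)\ne0$ for large $n$.

If $s=0$, then $u_n=0$ for large $n$. If $s\ge1$, fix $v\in S$ and put $U_n=\max_{0\le j<s}\log^+|u_{n+j}|_v$.
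Solving \eqref{rec} for $u_{n+s}$ and applying \eqref{siegel} to the functions $C_j(x)/C_s(x)$, we find
$$
U_{n+1}\le U_n+\max_{0\le j<s}\log^+\biggl|\frac{C_j(x_n)}{C_s(x_n)}\biggr|_v+O(1)=U_n+o(n^2).
$$
Hence $U_n=o(n^3)$. In either case, the first condition in \eqref{growth} now gives $h(\varphi(nP))=o(n^3)$.

By Theorem~\ref{th2}, $\varphi$ is the restriction of a morphism $E\to\bP^1$. It is not identically $\infty$, so it is a function in $K(E)$.
If its values at all points $nP$ are $S$-integers, it is constant by Siegel's theorem.
\end{proof}

\section{Non-algebraic maps}
\label{s6}

Part (a) of Theorem~\ref{th3} follows the inductive construction of Hall \cite{Ha71}.
Part (b) needs a further idea, because a given class in $\bP^1(\bZ/L\bZ)$ may contain no rational point
with numerator and denominator of size about $\sqrt L$. We avoid such classes by choosing the values at random.

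\begin{proof}[Proof of Theorem~\textup{\ref{th3}(a)}]
Let $R_1,R_2,\dots$ be the points of $E(K)$ that are not positive multiples of $P$.
Choose integers $n_1<n_2<\dotsb$ with $n_i\ge i^2$ and $n_i^2\ge\hh(R_i)$.
List $E(K)$ as $P,2P,3P,\dots$, with $R_i$ inserted right after $n_iP$. We define $\varphi$ in this order, starting from $\varphi(P)=0$.

Let $Q$ be the next point. For each finite $v$, choose an earlier point $Q_v$ for which $\mu_v=\lambda_v(Q-Q_v)$ is maximal, and require that
$$
|\varphi(Q)-\varphi(Q_v)|_v\le e^{-\mu_v}.
$$
This gives the desired inequality for every earlier point $R$, because $\lambda_v(Q_v-R)\ge\lambda_v(Q-R)$.
Almost all $\mu_v$ vanish. By the Chinese remainder theorem, the requirements describe one residue class modulo an ideal $\mathfrak m\subset\cO_K$
of norm $\exp([K:\bQ]\sum_v\mu_v)$.

By Minkowski's theorem, $\mathfrak m$ contains a nonzero $\alpha$ whose conjugates are all $O_K(\exp\sum_v\mu_v)$.
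Reducing modulo $\alpha\cO_K$ we find an element of the residue class whose conjugates obey a bound of the same form, and adding $\alpha$ gives a second one.
Let $\varphi(Q)$ be either of the two. These choices yield uncountably many maps.

When $Q=nP$, at most $\sqrt n$ of the points $R_i$ come earlier. Each of them has $\hh(R_i)\le n^2$, so that $\sum_v\lambda_v(nP-R_i)=O(n^2)$.
At the finite places in $S$, the earlier multiples of $P$ contribute $o(n^2)$ by \eqref{siegel}. Hence
$$
\sum_v\mu_v\le\ell_n+O(n^{5/2})=(\kappa+o(1))n^3.
$$
All conjugates of the algebraic integer $\varphi(nP)$ are therefore at most $\exp((\kappa+o(1))n^3)$ in modulus, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}(b)}]
Fix a small $\varepsilon>0$ with $(\frac12+2\varepsilon)\kappa<c$. The number $L_n=e^{\ell_n}$ is an odd positive integer,
and its prime divisors are the primes $p\notin S$ with $d_p<n$.

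Suppose that $u_1,\dots,u_{n-1}\in\bP^1(\bQ)$ have been chosen so that $mP\mapsto u_m$ preserves congruences.
As in (a), a point $u_n$ extends this map exactly when it reduces to a certain point of $\bP^1(\bZ/L_n\bZ)$.
Let $\Lambda_n\subset\bZ^2$ be the lattice of vectors whose reduction lies on the corresponding line. It has index $L_n$.
Call a nonzero $(a,b)\in\Lambda_n$ \emph{admissible} if $\gcd(a,b,L_n)=1$; in that case $u_n=(a:b)$ is a valid choice.

Let $\sigma_n\le\tau_n$ be the successive minima of $\Lambda_n$, so that $\sigma_n\tau_n\asymp L_n$.
Put $H_n=C_0\tau_nL_n^\varepsilon$, where $C_0\ge1$ is a large constant depending on $\varepsilon$.
A sublattice of index $g$ in $\Lambda_n$ has first minimum at least $\sigma_n$, so its number of nonzero vectors of length at most $H_n$ is
\begin{equation}
\frac{\pi H_n^2}{gL_n}+O\Bigl(\frac{H_n}{\sigma_n}\Bigr)
=\frac{\pi H_n^2}{L_n}\biggl(\frac1g+O\Bigl(\frac1{C_0L_n^\varepsilon}\Bigr)\biggr),
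\label{count}
\end{equation}
with absolute implied constants. For squarefree $g\mid L_n$, the sublattice $\Lambda_n\cap g\bZ^2$ has index $g$.
Put $\theta_n=\prod_{p\mid L_n}(1-1/p)$. Both $1/\theta_n$ and the number of divisors of $L_n$ are $O(L_n^{\varepsilon/2})$.
Inclusion--exclusion thus gives at least $\theta_n\pi H_n^2/(2L_n)$ admissible vectors of length at most $H_n$, provided that $C_0$ is large enough.
Choose one of them uniformly at random, and let $u_n$ be the point it defines.

Let $q\le L_n^\varepsilon$ be a positive integer prime to $L_n$, and let $\xi\in\bP^1(\bQ)$.
If $u_n\equiv\xi\pmod q$, then the chosen vector lies in a fixed sublattice of index $q$ in $\Lambda_n$.
Since $1/\theta_n=O(\log\log3L_n)=O(n)$, formula \eqref{count} gives
\begin{equation}
\operatorname{Prob}\bigl(u_n\equiv\xi\bmod q\bigm|u_1,\dots,u_{n-1}\bigr)\le\frac{C_1n}q
\label{prob}
\end{equation}
with a constant $C_1\ge1$. Taking for $q$ the largest power of $2$ allowed, we see that each individual sequence has probability zero.
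There are countably many morphisms defined over $\bQ$, so almost surely $nP\mapsto u_n$ is not the restriction of one.

We now show that $\Lambda_n$ is unlikely to contain a short vector. For $1\le m<n$, let $q_m$ be the product of the prime powers $e^{e_p}$
over the primes $p\notin S$ with $m\le d_p<n$ and $m\equiv n\pmod{d_p}$. These integers have the following properties:
\begin{itemize}
\item they are pairwise coprime, and $\sum_m\log q_m=M(n-1)$;
\item $q_m$ is prime to $L_m$;
\item $\log q_m\le\sum_{p\notin S}\lambda_p((n-m)P)=O(n^2)$;
\item the reduction of $\Lambda_n$ modulo $q_m$ is the line determined by $u_m$.
\end{itemize}
By Lemma~\ref{lem1}, if $n$ is large then $q_m\le L_m^\varepsilon$ for $n^{3/4}\le m<n$,
and the product of the $q_m$ over this range is $L_n^{1-o(1)}$.

Let $(a,b)$ be a primitive vector and $g$ a positive integer. If $g(a,b)\in\Lambda_n$, then $u_m\equiv(a:b)$ modulo $q_m/\gcd(q_m,g)$ for all $m<n$.
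Applying \eqref{prob} successively for $n^{3/4}\le m<n$, we bound the probability of this event by
$$
(C_1n)^n\,g\,L_n^{-1+o(1)}=gL_n^{-1+o(1)}.
$$
For each $g\le L_n^{1/2-\varepsilon}$ there are $O(L_n^{1-2\varepsilon}/g^2)$ vectors $(a,b)$ such that $g(a,b)$ has length at most $L_n^{1/2-\varepsilon}$.
Summing over $(a,b)$ and $g$ gives
$$
\operatorname{Prob}\bigl(\sigma_n\le L_n^{1/2-\varepsilon}\bigr)\le L_n^{-2\varepsilon+o(1)}.
$$
By the Borel--Cantelli lemma, almost surely $\sigma_n>L_n^{1/2-\varepsilon}$ for all large $n$. Then $\tau_n=O(L_n^{1/2+\varepsilon})$ and
$$
h(u_n)\le\log H_n\le\bigl(\tfrac12+2\varepsilon\bigr)\ell_n+O(1)\le cn^3
$$
for all large $n$. Almost every outcome therefore has the required properties.
\end{proof}

\section{Related questions}
\label{s7}

Theorems~\ref{th2} and~\ref{th3} leave open whether a non-algebraic congruence-preserving map to $\bP^1$ can have
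$$
\frac18\le\limsup_{n\to\infty}\frac{h(\varphi(nP))}{\hh(P)n^3}<\frac1{6\zeta(3)}.
$$
We expect that it cannot. The argument of Section~\ref{s5} does not apply to such maps, because a long recurrence
multiplies together the denominators of many consecutive values.

Our hypothesis, like \eqref{pseudo}, involves congruences modulo prime powers.
If they are assumed only modulo primes, then $e_v$ must be replaced by the normalized logarithm of the norm of $v$.
The analogue of Lemma~\ref{lem1} then asks for the radical of $D_1D_2\dotsb D_n$ to be nearly as large as $\lcm(D_1,\dots,D_n)$.
This is a problem about elliptic Wieferich primes (compare \cite{Si88}), and we make no claim in that setting.

Finally, estimate \eqref{siegel} is what separates elliptic curves from the additive and multiplicative groups.
The sequences $\lfloor e\,n!\rfloor$ and $q^{n^2}$, for an integer $q\ge2$, have period $d$ modulo $d$ and modulo $q^d-1$, respectively.
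They satisfy linear recurrences with coefficients polynomial in $n$ and in $q^n$, yet they are not given by rational functions on these groups.
On an elliptic curve there is no such example. Indeed, the last step in the proof of Theorem~\ref{th1} uses no growth assumption at the places in $S$,
so an integer solution of \eqref{ell} that satisfies a recurrence \eqref{rec} is constant.

\begin{thebibliography}{99}

\bibitem{Ak96}
\textsc{S.~Akiyama},
A criterion to estimate the least common multiple of sequences and asymptotic formulas for $\zeta(3)$ arising from recurrence relation of an elliptic function,
\emph{Japan. J. Math. (N.S.)} \textbf{22} (1996), 129--146.

\bibitem{BN21}
\textsc{J.\,P.~Bell} and \textsc{K.\,D.~Nguyen},
An analogue of Ruzsa's conjecture for polynomials over finite fields,
\emph{J. Combin. Theory Ser.~A} \textbf{178} (2021); arXiv:1910.08255.

\bibitem{BG06}
\textsc{E.~Bombieri} and \textsc{W.~Gubler},
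\emph{Heights in Diophantine geometry},
Cambridge Univ. Press, Cambridge, 2006.

\bibitem{CS97}
\textsc{C.~Corrales-Rodrig\'a\~nez} and \textsc{R.~Schoof},
The support problem and its elliptic analogue,
\emph{J. Number Theory} \textbf{64} (1997), 276--290.

\bibitem{De25}
\textsc{\'E.~Delaygue},
On Ruzsa's conjecture on congruence preserving functions,
preprint (2025).

\bibitem{DR22}
\textsc{\'E.~Delaygue} and \textsc{T.~Rivoal},
On primary pseudo-polynomials (around Ruzsa's conjecture),
\emph{Int. J. Number Theory} \textbf{18} (2022); arXiv:2102.01534.

\bibitem{Ha71}
\textsc{R.\,R.~Hall},
On pseudo-polynomials,
\emph{Mathematika} \textbf{18} (1971), 71--77.

\bibitem{KP04}
\textsc{C.~Khare} and \textsc{D.~Prasad},
Reduction of homomorphisms mod $p$ and algebraicity,
\emph{J. Number Theory} \textbf{105} (2004), 322--332; section numbers refer to arXiv:math/0211004.

\bibitem{La03}
\textsc{M.~Larsen},
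The support problem for abelian varieties,
\emph{J. Number Theory} \textbf{101} (2003), 398--403.

\bibitem{PZ84}
\textsc{A.~Perelli} and \textsc{U.~Zannier},
On recurrent mod $p$ sequences,
\emph{J. Reine Angew. Math.} \textbf{348} (1984), 135--146.

\bibitem{Ru71}
\textsc{I.~Ruzsa},
On congruence preserving functions (Hungarian),
\emph{Mat. Lapok} \textbf{22} (1971), 125--134.

\bibitem{Si88}
\textsc{J.\,H.~Silverman},
Wieferich's criterion and the $abc$-conjecture,
\emph{J. Number Theory} \textbf{30} (1988), 226--237.

\bibitem{Si09}
\textsc{J.\,H.~Silverman},
\emph{The arithmetic of elliptic curves}, 2nd edn.,
Graduate Texts in Math. \textbf{106}, Springer, Dordrecht, 2009.

\bibitem{Za96}
\textsc{U.~Zannier},
On periodic mod $p$ sequences and $G$-functions (on a conjecture of Ruzsa),
\emph{Manuscripta Math.} \textbf{90} (1996), 391--402.

\end{thebibliography}

\end{document}
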